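\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mN}{\mathcal N}
\newcommand{\mE}{\mathcal E}
\newcommand{\mL}{\mathcal L}
\newcommand{\bn}{\mathbf n}
\newcommand{\bA}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\lap}{\lessapprox}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The massless Dirac equation: critical decay of the potential]{The Massless Dirac Equation in Two Dimensions: the Critical Decay of the Potential for Dispersive Estimates}
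\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study low energy $L^1\to L^\infty$ estimates for the massless Dirac equation in the plane with a potential satisfying $|V(x)|\les\la x\ra^{-\beta}$. We show that the critical exponent for the $t^{-1/2}$ decay rate is $\beta=\frac{17}{16}$. Above this value the estimate holds for every type of threshold, once an operator of rank at most two is subtracted in the resonant case. Below it the estimate fails for some small smooth potentials. With spatial weights we obtain the rate $t^{-\min(\beta,2)}$, which is optimal. We also find the leading term, of size $1/\log t$, produced by a resonance.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the massless Dirac equation
\[
i\partial_t\psi=H\psi,\qquad H=D_0+V(x),\qquad D_0=-i\alpha\cdot\nabla ,
\]
for $x\in\R^2$ and $\psi(x,t)\in\C^2$. Here $\alpha=(\alpha_1,\alpha_2)$, where
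\[
\alpha_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\alpha_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The potential is a measurable Hermitian matrix with $|V(x)|\les\la x\ra^{-\beta}$, where $\la x\ra=(1+|x|^2)^{1/2}$. It is short range if $\beta>1$. We ask how large $\beta$ must be for the low energy evolution to disperse as the free one does.

Let $\mN$ be the space of bounded distributional solutions of $H\psi=0$ that vanish at infinity, and let $\mN_e=\mN\cap L^2$. Zero is \emph{regular} if $\mN=\{0\}$. Elements of $\mN\setminus\mN_e$ are \emph{resonances}. For $\beta>1$ the space $\mN_e$ is the zero eigenspace and $d_0:=\dim\mN/\mN_e\le2$, see Section~\ref{sec:TC}. For $\beta>2$ these notions agree with those of \cite[Section 7]{EGG}.

We write $L^{p,\gamma}=\{f:\la x\ra^\gamma f\in L^p\}$. The function $\chi$ is a smooth even cut-off that equals one near the origin and is supported in a sufficiently small interval, depending on $V$. Our main result is the following.

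\begin{theorem}\label{thm:main}
Let $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>\frac{17}{16}$, and let $0\le\gamma\le\min(\beta,2)-\frac12$.
\begin{enumerate}[i)]
\item If zero is regular, or if it is an eigenvalue and there is no resonance, then
\[
\|e^{-itH}P_{ac}\chi(H)\|_{L^{1,\gamma}\to L^{\infty,-\gamma}}\les\la t\ra^{-\frac12-\gamma}.
\]
\item If $d_0\ge1$, there are operators $F_t$ of rank at most $2d_0$, independent of $\gamma$, such that
\[
\|e^{-itH}P_{ac}\chi(H)-F_t\|_{L^{1,\gamma}\to L^{\infty,-\gamma}}\les\la t\ra^{-\frac12-\gamma}.
\]
For $\gamma\le\frac12$ one may take $F_t$ of rank at most $d_0$.
\item The operators $F_t$ are uniformly bounded from $L^1$ to $L^\infty$. There are resonances $\psi_1,\dots,\psi_{d_0}$, with the vectors $\int V\psi_j$ orthonormal in $\C^2$, such that for $|t|>2$
\[
\Big\|F_t-\frac{2\pi}{\log|t|}\sum_{j=1}^{d_0}\psi_j\la\psi_j,\cdot\,\ra\Big\|_{L^1\to L^\infty}\les(\log|t|)^{-2}.
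\]
\end{enumerate}
\end{theorem}

Neither $\frac{17}{16}$ nor $\min(\beta,2)$ can be improved.

\begin{theorem}\label{thm:sharp}
In each case below there is a smooth Hermitian $V$, with $|V(x)|\le\la x\ra^{-\beta}$ and zero regular, for which the conclusion holds for every $\chi$.
\begin{enumerate}[i)]
\item If $1<\beta<\frac{17}{16}$ and $\mu>\frac12-\frac{17-16\beta}{9}$, then $\|e^{-itH}\chi(H)\|_{L^1\to L^\infty}$ is not $O(t^{-\mu})$ as $t\to\infty$. In particular the $t^{-1/2}$ bound fails. Here $V$ can be taken scalar.
\item If $\beta>1$ and $\mu>\min(\beta,2)$, then the kernel of $e^{-itH}\chi(H)$ at $x=y=0$ is not $O(t^{-\mu})$. Hence no choice of weights gives this rate.
\end{enumerate}
\end{theorem}

We do not decide the single value $\beta=\frac{17}{16}$, and we do not treat high energies.

The closest earlier result, and to our knowledge the best one for this problem, is Theorem~1.1 of Erdo\u{g}an, Goldberg and Green \cite{EGG}. When zero is regular they obtain the weighted bound for $\gamma<\frac32$ and $\beta>2+2\gamma$. Otherwise they obtain it for $\gamma<\frac12$ and $\beta>3+2\gamma$, after subtracting a finite rank operator of norm $O(1/\log t)$ that vanishes when there is no resonance. Theorem~\ref{thm:main} replaces both conditions on $\beta$ by $\beta>\frac{17}{16}$ and $\beta\ge\frac12+\gamma$. It covers $0\le\gamma\le\frac32$ for every type of threshold, and it shows that the logarithmic rate is attained.

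Related estimates for the massive equation in the plane are in \cite{EG,EGT}, and for the massless equation in three dimensions in \cite{GLLRS}. Domain walls and Aharonov--Bohm fields are treated in \cite{EKS,CDYZ}. For the planar wave equation with an almost scaling-critical potential see \cite{Bec}.

The value $\frac{17}{16}$ has a heuristic explanation. An oscillating potential of size $R^{-\beta}$ on an $R\times\sqrt{NR}$ rectangle acts as a lens. It produces a focused wave whose relative amplitude is $N^{1/2}R^{1-\beta}$, but only for energies in a window of width $1/N$. One can align $k$ lenses at the distances $N,N^3,\dots,N^{2k-1}$ from the focus, and the narrow window is paid for only once. The net gain is $N^{k/2-1-k^2(\beta-1)}$. It exceeds one for some $k$ exactly when $\beta<\frac{17}{16}$, and the decisive case is $k=4$.

For the upper bound we work in the time variable. We combine pointwise bounds, which are effective when successive scatterings occur at very different scales, with $L^2$ bounds that measure the distance to two light cones.

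Several tools come from earlier work. Convolution algebras in the time variable are used in \cite{BG,Bec}. The control of derivatives tangent to a light cone by the energy flux is classical and underlies the ghost weight method of \cite{Ali}. The threshold classification follows \cite{EGG}, and the inversion at the threshold is a version of the scheme of \cite{JN}. Passing from one large Born term to a counterexample by uniform boundedness is an idea of Goldberg and Visan \cite{GV}.

Section~\ref{sec:free} contains the estimates for the free resolvent. Section~\ref{sec:small} treats small potentials at unit energy and is the core of the paper. In Section~\ref{sec:exp} we expand the perturbed resolvent near zero, and in Section~\ref{sec:disp} we prove Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:counter}. The description of $\mN$ and an integral estimate are deferred to Sections~\ref{sec:TC} and~\ref{sec:int}.

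\section{Free resolvent expansions and light cone estimates}\label{sec:free}

For real $\lambda\ne0$ let
\[
\mR_0(\lambda)=(D_0-\lambda-i0)^{-1}=(D_0+\lambda)(-\Delta-(\lambda+i0)^2)^{-1}.
\]
We use Agmon's limiting absorption principle \cite{Ag}: for $\sigma>\frac12$ the free resolvent extends continuously from the upper half plane to $\R\setminus\{0\}$ as an operator $L^{2,\sigma}\to L^{2,-\sigma}$.

The kernel of $\mR_0$ depends on $w=x-y$ and equals $\frac i4(D_0+\lambda)H_0^{(1)}((\lambda+i0)|w|)$. The standard expansions of the Hankel function (compare \cite[Section 3]{EGG}) give the following facts. First,
\begin{equation}\label{R0sym}
\mR_0(\lambda)(w)=|\lambda|e^{i\lambda|w|}\mathfrak a_{\sgn\lambda}(|\lambda|w),\qquad
|\nabla^k\mathfrak a_\pm(w)|\les|w|^{-k}\big(|w|^{-1}+|w|^{-\frac12}\big).
\end{equation}
Next, with $P(\omega)=\frac12(1+\alpha\cdot\omega)$, for $\lambda|w|\ge1$ we have
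\begin{equation}\label{R0large}
\mR_0(\lambda)(w)=e^{i\pi/4}\Big(\frac{\lambda}{2\pi|w|}\Big)^{\frac12}e^{i\lambda|w|}\Big(P\big(\tfrac w{|w|}\big)+O\big(\tfrac1{\lambda|w|}\big)\Big).
\end{equation}
Finally, put $\Lg(w)=1+\log_+(1/|w|)$. For $|\lambda w|\les1$,
\begin{equation}\label{R0small}
\mR_0(\lambda)(w)=\mG(w)+\lambda\big(g(\lambda)+G_0(w)\big)+\mE(\lambda,w),
\end{equation}
where, with $\gamma_E$ denoting Euler's constant,
\[
\mG(w)=\frac{i\alpha\cdot w}{2\pi|w|^2},\qquad G_0(w)=-\frac{\log|w|}{2\pi},\qquad
g(\lambda)=-\frac{\log(|\lambda|/2)+\gamma_E}{2\pi}+\frac i4\sgn\lambda ,
\]
and $|(\lambda\partial_\lambda)^j\nabla_w^k\mE|\les\lambda^2|w|^{1-k}\Lg(\lambda w)$ for $k=0,1$ and all $j$.

Fix $\phi_0\in C_c^\infty(0,1)$ whose Fourier transform has no zeros on $[-4,4]$. Put $\phi_1=\phi_0'$ and $\phi=\phi_0''$. A \emph{link} is a scalar function $K(s,z)=c(z)\phi(s-|z|)$ on $\R\times\R^2$ of one of two types:
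\begin{itemize}
\item \emph{short}: $c$ is supported in $|z|\le2$ and $|c(z)|\le|z|^{-1}$;
\item \emph{long}: $c$ is supported in $|z|\ge1$ and $|\nabla^kc(z)|\le|z|^{-\frac12-k}$ for $k\le10$.
\end{itemize}
We also write $K$ for convolution with $K$. Let $I_h=\{\lambda:h/2\le|\lambda|\le2h\}$.

\begin{lemma}\label{lem:rep}
For $\lambda\in I_1$ we have $\mR_0(\lambda)(z)=\iint e^{i\lambda s}K_\theta(s-\theta,z)\,d\theta\,ds$. For every $N$, each entry of $K_\theta$ is $C_N\la\theta\ra^{-N}$ times the sum of a short link and a long link.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(\{\frac14<|\lambda|<4\})$ equal to one on $I_1$, and define $c_\theta$ by
\[
\frac{\zeta(\lambda)e^{-i\lambda|z|}\mR_0(\lambda)(z)}{\int e^{i\lambda s}\phi(s)\,ds}=\int e^{i\lambda\theta}c_\theta(z)\,d\theta .
\]
The bounds on $K_\theta=c_\theta(z)\phi(s-|z|)$ follow from \eqref{R0sym} by integration by parts in $\lambda$.
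\end{proof}

A \emph{forward cone function} with center $p\in\R^2$ is a function $s-s_0-|z-p|$. A \emph{backward} one is a function $s_0-s-|z-p|$. The letters $a,b,R$ denote numbers in $\{1,2,4,\dots\}$. A cone function $\sigma$ has \emph{size} $a$ on a set if $a\le1+\sigma<2a$ there. A subset of $\R\times\R^2$ has \emph{scale} $R$ if $R\le\la z\ra<2R$ on it.

\begin{lemma}\label{lem:link}
Let $K$ be a link, and let $A,A'$ have scales $R,R'$. Then
\[
\|\one_{A'}K\one_A\|_{L^2\to L^2}\les\log(2\min(R,R'))\,(RR'\nu\nu')^{\frac12},
\]
where $\nu$ and $\nu'$ may be chosen independently as follows. One may take $\nu=1$ and one may take $\nu'=1$. If a forward cone function with center $p$ has sizes $a,a'$ on $A,A'$, one may take
\[
\nu=\frac a{a'}\,\frac{\min(R+R',R+|p|)}{R}.
\]
If a backward cone function with center $p'$ has sizes $b,b'$ on $A,A'$, one may take
\[
\nu'=\frac{b'}b\,\frac{\min(R+R',R'+|p'|)}{R'}.
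\]
\end{lemma}

\begin{proof}
We write $(s,z)\in A$, $(s',z')\in A'$ and $\omega=(z'-z)/|z'-z|$.

\emph{Step 1: angles.} We attach to $A$ a vector field $\bn(z)$ and numbers $\kappa\ge1$ and $\vartheta$. If $\nu=1$, set $\bn=0$, $\kappa=R$ and $\vartheta=1$. For the other choice we may assume $a'\ge8a$, since otherwise $\nu\gtrsim1$. Then set
\[
\bn=\nabla|z-p|,\qquad\kappa=a,\qquad\vartheta^2=\frac{a'}{4\min(R+R',R+|p|)}.
\]
On the support of the kernel we have $0\le s'-s-|z'-z|\le1$. The law of cosines therefore gives
\[
\frac{a'}2\le|z-p|+|z'-z|-|z'-p|\le\min(|z-p|,|z'-z|)\,|\omega-\bn|^2 .
\]
In both cases $|\omega-\bn|\ge\vartheta$ on the support, and $\kappa/\vartheta^2\approx R\nu$. Define $\bn'(z'),\kappa',\vartheta'$ for $A'$ in the same way, with $\bn'=-\nabla|z'-p'|$ for the nontrivial choice.

Unless the operator vanishes we have $\vartheta,\vartheta'\le2$, so $R\nu\gtrsim1$ and $R'\nu'\gtrsim1$. This settles short links, which are integrable. We split a long link smoothly into pieces supported where $|z'-z|\approx d$, with $d$ dyadic. Only $O(\log(2\min(R,R')))$ pieces contribute. It suffices to bound each of them by $C\sqrt{\kappa\kappa'}/(\vartheta\vartheta')$.

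\emph{Step 2: flux inequalities.} For $u\in C_c^\infty(\R^{1+2})$ and $\Box=\partial_s^2-\Delta$ we claim
\begin{equation}\label{flux}
\|(\nabla+\bn\,\partial_s)u\|^2_{L^2(A)}\les\kappa\,\|\nabla_{s,z}u\|_2\|\Box u\|_2 ,
\end{equation}
and likewise for $A'$. If $|\nabla f|\le1$, the energy identity on the region $s<f(z)$ gives
\[
\frac12\int_{s=f(z)}|\nabla u+\nabla f\,\partial_su|^2\,dz\le\|\partial_su\|_2\|\Box u\|_2 .
\]
Integrating over time translates of a cone proves \eqref{flux} when $\bn\neq0$.

For $\bn=0$, take the Fourier transform in $s$ and the second spatial variable. This gives $v''+kv=F$ on the line, with $k$ real. If $k\ge0$ then $|v'|^2+k|v|^2\le2\|v'\|_2\|F\|_2$. If $k<0$ then $\|v''\|_2\le\|F\|_2$. Either way $\sup|v'|^2\le2\|v'\|_2\|F\|_2$. Integrate over the dual variables and over an interval of length $4R$, and repeat with the two spatial variables exchanged.

\emph{Step 3: two angular factors.} Say that $c$ has order $k$ if it is supported in $|z|\approx d$ and $|\nabla^jc|\les d^{k-j}$ for the few derivatives used below. Write $[c,\varphi]$ for the operator with kernel $c(z'-z)\varphi(s'-s-|z'-z|)$. The Hessian of $|z|$ has rank one, so van der Corput's lemma gives
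\[
\Big|\int c(z)e^{i(\lambda|z|-\xi\cdot z)}dz\Big|\les d^{k+\frac32}|\lambda|^{-\frac12}.
\]
Since $\phi$ and $\phi_1$ have mean zero, it follows that
\begin{equation}\label{basic}
\|[c,\phi]\|+\|[c,\phi_1]\|\les d^{k+\frac32}.
\end{equation}
We also have, with $r=|z|$,
\begin{equation}\label{box}
\Box\big(c\,\phi_1(s-r)\big)=(2\partial_rc+c/r)\,\phi(s-r)-(\Delta c)\,\phi_1(s-r).
\end{equation}

Let $c$ have order $-\frac12$, and let $u=[c,\phi_1]^*F$ with $F\in L^2$ of compact support. By \eqref{basic} and \eqref{box}, $\|\nabla_{s,z}u\|_2\les d\|F\|_2$ and $\|\Box u\|_2\les\|F\|_2$. Moreover $(\nabla+\bn\partial_s)u=[(\omega-\bn)c,\phi]^*F$, up to an error of norm $O(\|F\|_2)$. Thus \eqref{flux} and duality give
\begin{equation}\label{oneside}
\|[(\omega-\bn)c,\phi]\one_A\|\les\sqrt{\kappa d}.
\end{equation}

Now let $u=[(\omega-\bn)_ic,\phi_1]\one_AF$, and differentiate in $(s',z')$. The radial derivative in \eqref{box} does not act on $\omega$. Hence in $\nabla_{s',z'}u$ and in $\Box u$ every term containing $\phi$ keeps the factor $(\omega-\bn)_i$. We bound these terms by \eqref{oneside} and the others by \eqref{basic}, and find
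\[
\|\nabla_{s',z'}u\|_2\les\sqrt{\kappa d}\,\|F\|_2,\qquad\|\Box u\|_2\les\sqrt{\kappa/d}\,\|F\|_2 .
\]
Applying \eqref{flux} on $A'$, we obtain
\begin{equation}\label{twoside}
\|\one_{A'}[(\omega-\bn)_i(\omega-\bn')_jc,\phi]\one_A\|\les\sqrt{\kappa\kappa'}.
\end{equation}

\emph{Step 4: removing the angular factors.} The kernel has spatial range $O(d)$. By almost orthogonality we may confine $z$ and $z'$ to a square $Q$ of side $O(d)$. Say that $m(z,z')$ has \emph{cost} $M$ if it is an integral, against a measure of mass $O(M)$, of products $f_1(z)f_2(z')$ with $|f_1|,|f_2|\le1$. Multiplying a kernel by $m$ multiplies its operator norm by at most $O(M)$. Costs multiply under products. By Fourier expansion, a smooth function of $\omega$, $\bn$ and $|z'-z|/d$ has cost $1$ on $|z'-z|\approx d$.

It suffices to find a vector $m$ of cost $1/\vartheta$ with $m\cdot(\omega-\bn)=1$ on the support of the kernel. The same construction then applies to $\bn'$, and \eqref{twoside} finishes the proof. If $\bn=0$, take $m=\omega$. Otherwise let $\theta$ be the angle from $\bn$ to $\omega$. Let $\zeta(\theta)$ be smooth, equal to one near $0$ and supported in $|\theta|<\pi/2$. Take
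\[
m=(1-\zeta(\theta))\frac{\omega-\bn}{|\omega-\bn|^2}+\zeta(\theta)\frac{\bn^\perp}{\sin\theta}.
\]
The first term has cost $1$.

For the second term, let $\varphi,\varphi'$ be the polar angles of $z-p$ and $z'-p$. Then
\[
|z'-z|\sin\theta=|z'-p|\sin(\varphi'-\varphi).
\]
On the support of $\zeta$ we have $|z'-p|\ge|z'-z|$, so $|z'-p|\approx r_0:=d+\operatorname{dist}(p,Q)$. Hence $|\sin(\varphi'-\varphi)|\ge\delta$ for some $\delta\approx\vartheta d/r_0$. Fix a smooth $F$ with $F(v)=1/v$ for $|v|\ge1$, and put $f(\varphi)=F(\delta^{-1}\sin\varphi)$. On the relevant set,
\[
\frac1{\sin\theta}=\frac{|z'-z|}{\delta\,|z'-p|}\,f(\varphi'-\varphi).
\]
Since $\|f\|_2\les\delta^{1/2}$ and $\|f'\|_2\les\delta^{-1/2}$, the Fourier coefficients of $f$ have $\ell^1$ norm $O(1)$. The second term therefore has cost $d/(\delta r_0)\approx1/\vartheta$.
\end{proof}

\section{Dispersive estimates for small potentials at unit energy}\label{sec:small}

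The goal of this section is the following bound.

\begin{prop}\label{prop:born}
Let $\frac{17}{16}<\beta\le2$, and let $W$ be Hermitian with $|W(z)|\le\eps_0\la z\ra^{-\beta}$, where $\eps_0$ is sufficiently small. Then for $\lambda\in I_1$,
\[
\big[(D_0+W-\lambda-i0)^{-1}-\mR_0(\lambda)\big](x,y)=\int e^{i\lambda t}k(t,x,y)\,dt ,
\]
where
\[
|k(t,x,y)|\les\eps_0\Lg(x-y)\,\la t\ra^{-\frac12}\Big(1+\frac{|t|}{\la x\ra\la y\ra}\Big)^{\frac12-\beta}.
\]
If $|x|\le1$ or $|y|\le1$, then also $\int|k(t,x,y)|\,dt\les\eps_0\Lg(x-y)$.
\end{prop}

We reduce it to a bound for scalar multiple integrals. Let $n\ge1$, and let $K_0,\dots,K_n$ be links with $K_0$ and $K_n$ long. For $1\le j\le n$ let $W_j$ be supported in $R_j\le\la z\ra<2R_j$, with $|W_j|\le R_j^{-1}$. Put $X_0=(0,y)$, $X_j=(s_j,z_j)$ and $X_{n+1}=(t,x)$. The associated \emph{chain} is
\begin{equation}\label{chain}
T(t,x,y)=\int\prod_{j=0}^nK_j(X_{j+1}-X_j)\prod_{j=1}^nW_j(z_j)\,dX_1\cdots dX_n .
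\end{equation}
A point of the support of the integrand is called a \emph{path}. Along a path,
\[
0\le s_{j+1}-s_j-|z_{j+1}-z_j|\le1 .
\]
So forward cone functions increase along a path and backward ones decrease. Also $T=0$ unless $t\ge2$. The substitution $s\mapsto t-s$ turns $T$ into a chain with $x$ and $y$ exchanged.

We write $A\lap B$ if $A\le C_\eps^n(R_1\cdots R_n)^\eps B$ for every $\eps>0$.

\begin{prop}\label{prop:chain}
Every chain satisfies the following bounds.
\begin{enumerate}[i)]
\item $|T|\lap t^{-1/2}(R_1\cdots R_n)^{1/16}$.
\item Let $t\ge2(|x|+|y|)$, and let $R_{j_*}$ be a largest scale. Then $T=0$ unless $R_{j_*}\gtrsim t/n$, and for every $\eps>0$
\[
|T|\le C_\eps^n\,t^{-1}(\la x\ra\la y\ra)^{\frac12+\eps}\prod_{j\ne j_*}R_j^\eps .
\]
\item $\int|T|\,dt\lap\min(\la x\ra,\la y\ra)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:born}]
By the limiting absorption principle, the difference of resolvents is the convergent series $\sum_{n\ge1}(-1)^n\mR_0(W\mR_0)^n$. Insert Lemma~\ref{lem:rep} and split $W$ into dyadic annuli. To justify the change in the order of integration, truncate $W$ first; the bounds below allow passage to the limit. The $n$th term becomes the Fourier transform of a superposition of time translates of expressions \eqref{chain}. The weights decay rapidly in the translation, and each expression has a coefficient $O\big((C\eps_0)^n\prod R_j^{1-\beta}\big)$. At this stage the first and last links need not be long.

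Suppose first that they are long. Sum over the $R_j$, using part i) of Proposition~\ref{prop:chain} for $t\le4\la x\ra\la y\ra$ and part ii) otherwise. Since $\beta-1>\frac1{16}$, the sum is at most
\[
(C\eps_0)^n\la t\ra^{-\frac12}\Big(1+\frac{|t|}{\la x\ra\la y\ra}\Big)^{\frac12-\beta}.
\]
By part iii), its integral in $t$ is at most $(C\eps_0)^n\min(\la x\ra,\la y\ra)$. A single long link obeys these two bounds with $n=0$.

Moving $t,x,y$ by a distance $\theta$ changes the two majorants by a factor $O(\la\theta\ra^C)$. So the time translations are harmless. Short links at the two ends of an expression are also harmless, because they are integrable and move its endpoints by $O(n)$ in total. Finally, if all links are short, the contribution is at most $(C\eps_0)^n\Lg(x-y)$ and is supported in $0\le t\le3n+3$. It remains to sum over $n$.
\end{proof}

\subsection{Pointwise and $L^2$ bounds for chains}
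Put
\[
\sigma_+=s-|z-y|,\qquad\sigma_-=t-s-|z-x|,\qquad\tau=t-|x-y| .
\]
On a path we have $\sigma_\pm\ge0$ and $\sigma_++\sigma_-\le\tau$. Let $u_k(X_k)$ be the integral over $X_1,\dots,X_{k-1}$ of the absolute value of $K_0W_1\cdots W_{k-1}K_{k-1}$. Define $u_k'(X_k)$ in the same way from the other end of the chain. Thus $u_1=|K_0|$ and $u_n'=|K_n|$.

\begin{lemma}\label{lem:point}
For $k\le4$, the function $u_k$ is supported where $s\ge1$ and $\sigma_+\ge0$, and
\[
u_k\les s^{-\frac12}(1+\sigma_+)^{\frac{k-3}2}.
\]
In addition $\sigma_+\le1$ on the support of $u_1$.
\end{lemma}

\begin{proof}
The case $k=1$ is immediate. A short link changes $s$ and $\sigma_+$ by $O(1)$ and so preserves the bound. For a long link, call the new point $(t,x)$. The link is $O\big((t-s)^{-1/2}\big)$ and is supported in $0\le\sigma_-\le1$. By \eqref{I1}, the region where $\sigma_+$ has size $a$ contributes at most $Ct^{-1/2}a^{(k-1)/2}(1+\tau)^{-1/2}$ to $u_{k+1}(t,x)$. Sum over $a\le2$ if $k=1$, and over $a\le1+\tau$ if $k\ge2$.
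\end{proof}

We split $T$ by prescribing the sizes of certain cone functions at each $X_j$. This restricts $X_j$ to a set $A_j$ of scale $R_j$. Let $T_\bA$ be the integral over the \emph{cell} $\bA=A_1\times\dots\times A_n$. We discard cells that contain no path.

The sizes of a given cone function form a monotone sequence. The number of monotone sequences of length $n$ taken from $L$ values is
\begin{equation}\label{count}
\binom{n+L-1}{n}\le\eps^{-n}(1+\eps)^{n+L}\qquad(0<\eps<1).
\end{equation}
So if a bounded number of cone functions is used and all sizes are at most $\Lambda$, there are at most $C_\eps^n\Lambda^\eps$ cells.

Let $\nu_j,\nu_j'$ be admissible in Lemma~\ref{lem:link} for the link from $A_j$ to $A_{j+1}$. The Cauchy--Schwarz inequality gives, for $1\le k\le n$,
\begin{equation}\label{master}
|T_\bA|^2\lap\frac{\|u_k\|_{L^2(A_k)}^2}{R_k}\,\Big(\prod_{j=k}^{n-1}\nu_j\Big)\,Y_k,\qquad
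Y_k:=\frac{\|u_n'\|^2_{L^2(A_n)}}{R_n}\prod_{j=k}^{n-1}\nu_j' .
\end{equation}
The loss hidden in $\lap$ here is only $C^n\prod_j\log^2(2\min(R_j,R_{j+1}))$.

\subsection{Proof of parts ii) and iii) of Proposition~\ref{prop:chain}}
We use the cone functions
\[
\hat\sigma_+=s-|z|+|y|,\qquad\hat\sigma_-=t-s-|z|+|x| ,
\]
with sizes $a_j$ and $b_j$ on $A_j$. Both are nonnegative on paths, and $a_1\les\la y\ra$, $b_n\les\la x\ra$. Both have center $0$. So $\nu_j=a_j/a_{j+1}$ and $\nu_j'=b_{j+1}/b_j$ are admissible.

For ii), every path satisfies $t\le n+1+|x|+|y|+4\sum R_j$, which gives the support statement. Apply \eqref{I2} between the points $(0,y)$ and $(t+|x|,0)$. This gives $\|u_1\|_{L^2(A_1)}^2\les R_1b_1/t$. Symmetrically, $\|u_n'\|_{L^2(A_n)}^2\les R_na_n/t$. Now \eqref{master} with $k=1$ bounds $|T_\bA|^2$ by $a_1b_n/t^2\les\la x\ra\la y\ra/t^2$. The logarithmic loss does not involve $R_{j_*}$.

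It remains to count cells. Let $\Lambda=\la x\ra+\la y\ra+n+\sum_{j\ne j_*}R_j$. From $X_j$ to $X_{j+1}$ the function $\hat\sigma_+$ grows by at most $1+2|z_j|$. So $a_j\les\Lambda$ for $j\le j_*$, and symmetrically $b_j\les\Lambda$ for $j\ge j_*$. Also $\hat\sigma_++\hat\sigma_-=t+O(\Lambda)$ at $X_j$ for $j\ne j_*$. Thus each size is either $O(\Lambda)$ or comparable to $t$. By \eqref{count} there are at most $C_\eps^n\Lambda^\eps$ cells, which proves ii).

For iii) we use only $\hat\sigma_+$, and we also prescribe its size $a_{n+1}$ at $(t,x)$. All sizes are $O(\la y\ra+n\max R_j)$. Let $v(X_n)$ be the integral of $K_0W_1\cdots W_{n-1}K_{n-1}$ over $A_1\times\dots\times A_{n-1}$. It does not depend on $t$. Since $\|u_1\|_{L^2(A_1)}^2\les R_1$, Lemma~\ref{lem:link} gives $\|v\|^2_{L^2(A_n)}\lap R_na_1/a_n$.

The time reversed form of \eqref{I2}, between $(-|y|,0)$ and $(t,x)$, gives $\|u_n'\|^2_{L^2(A_n)}\les R_na_n/a_{n+1}$. Hence
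\[
|T_\bA|^2\les\frac{a_n}{R_na_{n+1}}\int_{A_n\cap\{0\le\sigma_-\le1\}}|v|^2 .
\]
Integrating over the $t$ interval of length $a_{n+1}$ yields $\int|T_\bA|^2dt\lap a_1/a_{n+1}$. Therefore $\int|T_\bA|\,dt\lap\la y\ra^{1/2}$. Summing over cells and using the symmetry in $x,y$ proves iii). \qed

\subsection{Proof of part i) of Proposition~\ref{prop:chain}}
For $n\le2$ the claim follows from Lemma~\ref{lem:point} with $k=n+1$. So let $n\ge3$. By symmetry assume $|x|\le|y|$.

Now let $a_j,b_j$ be the sizes of $\sigma_+,\sigma_-$ on $A_j$. Then $a_1,b_n\le2$, and all sizes are $O(n\max R_j)$. Put $\rho=\la x\ra$ and $\bar R_j=\min(R_j,\rho)$. Let $q$ be the largest index such that
\[
R_q^2\le b_q\,\rho ,
\]
and let $q=0$ if there is none. If $q\ge1$, we introduce a third cone function by
\[
M=b_q+R_q,\qquad\tilde t=t-|x|+5M,\qquad\tilde\sigma=\tilde t-s-|z|,\qquad\tilde\tau=\tilde t-|y| .
\]
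We have $M\le\tilde\sigma(X_q)\le7M$, so $\tilde\sigma(X_j)\ge M$ for $j\le q$. For $j\le q$ we also prescribe the size $\tilde b_j$ of $\tilde\sigma$ on $A_j$. By \eqref{count} the number of cells is $\lap1$, so it suffices to bound one $T_\bA$.

In \eqref{master} we choose
\[
\nu_j'=\frac{b_{j+1}}{b_j}\Big(1+\frac{\bar R_j}{\bar R_{j+1}}\Big)\quad(j\ge q),\qquad
\nu_j'=\frac{\tilde b_{j+1}}{\tilde b_j}\quad(j<q).
\]
These are at least as large as the values allowed by Lemma~\ref{lem:link}. We may also discard any part of $A_n$ that is met by no path in the cell.

\begin{lemma}\label{lem:Y}
We have $Y_k\lap\bar R_k/(\rho\,b_k)$ for $k>q$, and $Y_k\lap1/\tilde b_k$ for $k\le q$.
\end{lemma}

\begin{proof}
We first show that, for every $j$,
\begin{equation}\label{aperture}
Y_n\lap\frac{\bar R_j+\sqrt{b_j\rho}}{\rho}.
\end{equation}
Always $Y_n\les R_n^{-1}\int|z-x|^{-1}dz\les1$, where the integral is over the possible positions of $z_n$. So we may assume $R_j,b_j\le\rho$. On a path,
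\[
|z_j-z_n|+|z_n-x|\le|z_j-x|+2b_j .
\]
Thus $z_n$ lies within distance $Cw$ of the segment $[0,x]$, where $w=R_j+\sqrt{b_j\rho}$. If $R_n\le\rho/8$, the region of integration has area $O(wR_n)$, and $|z-x|\approx\rho$ on it. If $R_n>\rho/8$, the integral is $O(w\log(2\rho))$. This proves \eqref{aperture}. For $j>q$ it implies $Y_n\lap\bar R_j/\rho$.

Call $i<j<l$ a \emph{peak} if $\bar R_j\ge32\max(\bar R_i,\bar R_l)$. In that case $R_i<\rho$ and $R_i,R_l\le R_j/32$. Therefore
\[
\sigma_-(X_i)\ge|z_i-z_j|+|z_j-z_l|-|z_i-z_l|\ge2|z_j|-2|z_i|-2|z_l|\ge R_j .
\]
So $b_i\ge R_i$, and $R_i^2\le b_i\rho$. It follows that there is no peak with $i\ge k$ if $k>q$, or if $k=q$ and $b_q<R_q$.

In these two cases, let $\bar R_l$ be the minimum of $\bar R_k,\dots,\bar R_n$. The absence of peaks gives $\bar R_{j+1}\le32\bar R_j$ for $k\le j<l$, and $\bar R_j\le32\bar R_{j+1}$ for $j\ge l$. The product defining $Y_k$ then telescopes:
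\begin{equation}\label{telescope}
Y_k\lap Y_n\,\frac{\bar R_k}{\bar R_l\,b_k}.
\end{equation}
If $l>q$, the right side is $\lap\bar R_k/(\rho b_k)$. This proves the first claim.

Next we show that $Y_q\lap1/M$. Suppose $b_q\ge R_q$. If $q=n$ the claim is clear. Otherwise $Y_q=\nu_q'Y_{q+1}\lap(\bar R_q+\bar R_{q+1})/(\rho b_q)\les1/M$.

Suppose $b_q<R_q$, so that \eqref{telescope} holds with $k=q$. If $l>q$, then $Y_q\lap R_q/(\rho b_q)\le1/R_q$. If $l=q$, then \eqref{aperture} gives $Y_q\lap(b_q\rho)^{-1/2}\le1/R_q$. In both cases $R_q\approx M$.

Since $\tilde b_q\approx M$, the second claim follows by telescoping.
\end{proof}

Let $m$ be the first index with $R_{m+1}\ge32R_m$, and let $m=n$ if there is none. We choose $\nu_j=32a_j/a_{j+1}$ for $j<m$ and $\nu_j=1$ for $j\ge m$.

Fix $k\le\min(m,4)$. By Lemma~\ref{lem:point}, $u_k^2\les a_k^{k-3}s^{-1}$ on $A_k$. We integrate this using \eqref{I2}. If $k>q$ we take the terminal point $(t,x)$ and put $(t^*,\tau^*)=(t,\tau)$. If $k\le q$ we take the terminal point $(\tilde t,0)$ and put $(t^*,\tau^*)=(\tilde t,\tilde\tau)$. Note that $\bar R_k/\rho\les R_k/(R_k+|x|)$. So \eqref{master} and Lemma~\ref{lem:Y} give, in both cases,
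\begin{equation}\label{Ek0}
|T_\bA|^2\lap\frac{a_k^{k-1}}{a_m}\,\frac1{\sqrt{t^*(1+\tau^*)}}\Big(\frac{R_k}{R_k+|y|}\Big)^{\frac12}.
\end{equation}
Here $\tau^*\ge t-|x|-|y|$. Also $t^*\ge t/2$, since $\tilde t\ge\max(|y|,t-|y|)$. If $t\ge4|y|$, then \eqref{Ek0} with $k=1$ gives $|T_\bA|^2\lap1/t$, and we are done.

Assume from now on that $t<4|y|$. Put $a=a_m$ and $N=1+\min(\tau,\tilde\tau)$, with $N=1+\tau$ if $q=0$. We claim that $a\lap N$. Clearly $a\le1+\tau$. For $j\le q$ we have $\sigma_+(X_j)+\tilde\sigma(X_j)\le\tilde\tau$, so $a_j\le N$ and $M\le\tilde\tau$. If $m>q\ge1$, then $R_m\le32^nR_q$, and
\[
\sigma_+(X_m)\le t-|z_m-x|-|z_m-y|\le\tilde\tau+4R_m\lap\tilde\tau .
\]
This proves the claim. Hence \eqref{Ek0} yields
\begin{equation}\label{Ek}
t|T_\bA|^2\lap a^{k-2}(R_k/N)^{\frac12}\lap a^{k-\frac52}R_k^{\frac12},\qquad1\le k\le\min(m,4).
\end{equation}

When $n=3$ we need one more bound. We have $|T_\bA|\le R_j^{-1}\int_{A_j}u_ju_j'$ for each $j$. Apply Lemma~\ref{lem:point} from both ends, then \eqref{I1}, and recall that $a_j,b_j\le1+\tau$. The result is
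\begin{equation}\label{three}
t|T_\bA|^2\les\frac{a_j^{j-1}b_j^{3-j}}{1+\tau}\les a_j+b_j\qquad(n=3,\ 1\le j\le3).
\end{equation}

Our goal is $t|T_\bA|^2\lap(R_1\cdots R_n)^{1/8}$. There are three cases.

\emph{Case $m\ge4$.} Take the geometric mean of the last bounds in \eqref{Ek} for $k=1,2,3,4$. The powers of $a$ cancel, and we obtain $(R_1R_2R_3R_4)^{1/8}$.

\emph{Case $m=3$.} The last bound in \eqref{Ek} remains true for $k=4$, so the same mean applies. Indeed, if $n\ge4$ it follows from the case $k=3$, because $R_4\ge R_3$. If $n=3$ it holds with $R_4$ replaced by $1$, by \eqref{three} with $j=3$.

\emph{Case $m\le2$.} Taking $k=m$ in \eqref{Ek} gives $t|T_\bA|^2\lap(R_m/N)^{1/2}$. Suppose that $R_l\le R_m$ for some $l>m$. Then
\[
N\ge t-|x|-|y|\ge2|z_{m+1}|-2|z_m|-2|z_l|\ge R_{m+1},
\]
and we are done. Otherwise $R_m\les R_j$ for all $j$. If $n\ge4$, then $R_m^{1/2}\les(R_1R_2R_3R_4)^{1/8}$. If $n=3$, then \eqref{three} with $j=\max(q,1)$ gives $t|T_\bA|^2\les N$. Combining the two bounds,
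\[
t|T_\bA|^2\lap(R_m/N)^{\frac13}N^{\frac13}\les(R_1R_2R_3)^{\frac19}.
\]
This completes the proof of Proposition~\ref{prop:chain}. \qed

\section{Small energy resolvent expansions}\label{sec:exp}

In this section and the next we may assume $\frac{17}{16}<\beta\le2$. Let $h$ be a small dyadic number, let $\lambda\in I_h$, and put
\[
\ell=\log(1/h),\qquad\DD=\{|x|\le1/h\},\qquad V_h=V\one_\DD,\qquad W_h=V-V_h .
\]
The rescaled potential $h^{-1}W_h(z/h)$ is $O(h^{\beta-1}\la z\ra^{-\beta})$, so Proposition~\ref{prop:born} applies to it. Define
\[
\mR_h=(D_0+W_h-\lambda-i0)^{-1},\qquad B=\mR_h-\mR_0,\qquad E_h=\frac1{2\pi i}(\mR_h-\mR_h^*).
\]
The letter $\eta$ denotes a small positive constant depending on $\beta$, which may decrease from line to line.

For $\rho\ge1$ introduce the weight
\[
\Theta_\rho(s)=\la s\ra^{-\frac12}\Big[(1+|s|/\rho)^{-3}+h^{\frac{\beta-1}2}(1+|s|/\rho)^{\frac12-\beta}\Big].
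\]
For a function $f$ on $I_h$ let
\[
[f]_\rho=\inf_k\ \sup_s\frac{|k(s)|}{\Theta_\rho(s)},\qquad
\|f\|_\rho=\inf_k\Big(\int|k|+\sup_s\frac{|k(s)|}{\Theta_\rho(s)}\Big).
\]
The infima are over all $k$ with $f(\lambda)=\int e^{is\lambda/h}k(s)\,ds$ on $I_h$. Both norms decrease as $\rho$ grows.

The weight decreases in $|s|$, and $\Theta_\rho(s/2)\les\Theta_\rho(s)$. Hence $\|f_1f_2\|_\rho\les\|f_1\|_\rho\|f_2\|_\rho$, uniformly in $h$ and $\rho$. We write $\|\cdot\|$ for the norm with $\rho=1$. It is equivalent to $\|\cdot\|_\rho$ for $\rho\les1$, and $\|f\|\les\sum_{j\le4}h^j\sup_{h/4\le|\lambda|\le4h}|f^{(j)}|$.

In this section and the next, $O(M)$ refers to the norm $\|\cdot\|$. For a function of $x$ the bound is uniform in $x$. For an integral operator it means $\sup_x\int\|K(x,z)\|\,dz\les M$, and similarly for an integral functional. Neumann series converge in these norms.

\begin{lemma}\label{lem:kern}
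For $z\in\DD$ and all $x$,
\[
\|\mR_0(x,z)\|_{\la hx\ra}\les h+|x-z|^{-1},\qquad\|B(x,z)\|_{\la hx\ra}\les h^{1+\eta}\Lg(h(x-z)).
\]
For $x,z\in\DD$ we have $\|(\mR_h-\mG)(x,z)\|\les h\Lg(h(x-z))$. For all $x,y$ we have $[E_h(x,y)]_{\la hx\ra\la hy\ra}\les h$. If $x$ or $y$ lies in $\DD$, the last bound also holds for $\|\cdot\|_{\la hx\ra\la hy\ra}$.
\end{lemma}

\begin{proof}
After rescaling, the first three bounds follow from \eqref{R0sym}, \eqref{R0small} and Proposition~\ref{prop:born}. So do the bounds for $E_h$, with an extra factor $\Lg(h(x-y))$, since $\mG$ cancels in $\mR_0-\mR_0^*$.

To remove this factor, note that $f=E_h(\cdot,y)$ solves $D_0f=(\lambda-W_h)f$. Let $\zeta$ be a bump of width $1/h$ that equals one near $x$. Then
\[
f(x)=\int\mG(x-z)\big((\lambda-W_h)\zeta+[D_0,\zeta]\big)f(z)\,dz .
\]
The factor in parentheses is $O(h)$, and $h\int_{|x-z|\les1/h}|x-z|^{-1}\Lg(h(z-y))\,dz\les1$.
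\end{proof}

Let $J\psi=\int V\psi$. By Lemma~\ref{lem:TC}, the form $\la V\psi,G_0V\psi'\ra$ coincides with the $L^2$ inner product on $\mN_e=\ker J$. We may therefore choose a basis $\Psi=(\Psi_r,\Psi_e)$ of $\mN$ as follows. The part $\Psi_e$ is an orthonormal basis of $\mN_e$. The part $\Psi_r=(\psi_1,\dots,\psi_{d_0})$ has the vectors $J\psi_j$ orthonormal, and
\begin{equation}\label{orth}
\la V\psi,G_0V\psi_j\ra=0\qquad(\psi\in\mN_e,\ j\le d_0).
\end{equation}
We view $\Psi$ as a map from coefficient vectors to functions. Define $\Lambda=(\Lambda_r,\Lambda_e)$ by $\Lambda f=\int(V\Psi)^*f$.

We call $f$ a \emph{free solution} if $(D_0-\lambda)f=0$ in the interior of $\DD$. The columns of $B(\cdot,z)$ and of $E_h(\cdot,y)$ are free solutions.

\begin{lemma}\label{lem:eig}
Let $\psi\in\mN_e$.
\begin{enumerate}[i)]
\item There is a function $\kappa$ with $\|\kappa(z)\|\les h^3$ such that $\int_\DD(V\psi)^*f=\int_\DD\kappa f$ for every free solution $f\in L^1(\DD)$.
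\item For $z\in\DD$,
\[
\int_\DD(V\psi)^*(x)\,(\mR_h-\mG)(x,z)\,dx=\lambda\,(G_0V\psi)^*(z)+O\big(h^2\Lg(h\la z\ra)\big).
\]
In particular this integral is $O(h\la z\ra^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\int V\psi=0$, $|V\psi|\les\la x\ra^{-2-\beta}$ and $|G_0V\psi|\les\la z\ra^{-1}$.

We first prove ii) with $\mR_0$ in place of $\mR_h$, using \eqref{R0small}. In the term $\lambda(g+G_0)$, extending the integral to $\R^2$ costs $O(h^{1+\beta})$ and produces $\lambda(G_0V\psi)^*$. For the remainder we have
\[
\|\mE(x-z)-\mE(-z)\|\les h^2\la x\ra\Lg(h\la z\ra),\qquad\|\mE(-z)\|\les h .
\]
Since $\la x\ra V\psi\in L^1$ and $\int_\DD V\psi=O(h^\beta)$, the claim follows.

Because $\mG V\psi=-\psi=O(\la z\ra^{-2})$, we deduce that
\[
\int_\DD(V\psi)^*(x)\,\mR_0(x,z)\,dx=O(h^2)\qquad\text{for }z\in\DD,\ |z|\approx1/h .
\]
Let $\zeta$ be a bump at scale $1/h$, supported in the interior of $\DD$ and equal to one for $|x|\le1/(2h)$. A free solution satisfies $\zeta f=\mR_0[D_0,\zeta]f$. Hence i) holds with
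\[
\kappa(z)=(1-\zeta(z))(V\psi)^*(z)+\Big(\int_\DD(V\psi)^*(x)\mR_0(x,z)\,dx\Big)[D_0,\zeta](z).
\]
Finally, apply i) to $B(\cdot,z)$. By Lemma~\ref{lem:kern}, the contribution of $B$ to ii) is $O(h^2)$.
\end{proof}

\begin{prop}\label{prop:Omega}
For small $h$ and $\lambda\in I_h$, the operator $1+\mR_hV_h$ is invertible on $L^\infty(\DD)$. Let $f$ be a function on $\R^2$ whose restriction to $\DD$ is a bounded free solution. Then
\[
\Omega f:=(1+\mR_hV_h)^{-1}f=f+Kf+\Psi_r\,cf .
\]
Here $K$ is an integral operator and $c$ is a $\C^{d_0}$-valued integral functional. Both are independent of $f$ and involve only its values on $\DD$. They satisfy
\[
\sup_{x\in\R^2}\int_\DD\|K(x,z)\|_{\la hx\ra}\,dz\les1,\qquad
c=\frac1{\lambda g(\lambda)}\Lambda_r\one_\DD+O(h^{-1}\ell^{-2}).
\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a matrix.} On $L^\infty(\R^2)$ put
\[
A_0=1+\mG V,\qquad Q=\one_\DD(\mR_h-\mG)V_h-\mG W_h .
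\]
The function $(A_0+Q)u$ equals $u+\mR_hV_hu$ on $\DD$, and it equals $u+\mG V_hu$ outside $\DD$. So it suffices to invert $A_0+Q$. By Lemma~\ref{lem:TC}, $\mG V$ is compact, $A_0\Psi=0$ and $\Lambda A_0=0$.

Choose a map $\Xi$ into $L^\infty$ with $\Lambda\Xi=I$. Choose a functional $\Lambda'$ with integrable density and $\Lambda'\Psi=I$. Then $A_0+\Xi\Lambda'$ is injective, hence has an inverse $Z$, and
\[
Z\Xi=\Psi,\qquad\Lambda'Z=\Lambda .
\]
The operator $Z$ is the adjoint of a bounded operator on $L^1$, and $Z=1-(\mG V+\Xi\Lambda')Z$. So $Z-1$ is an integral operator of size $O(1)$.

Lemma~\ref{lem:kern} gives $\|(\mR_h-\mG)(x,z)\|\les h^\eta|x-z|^{\eta-1}$ on $\DD\times\DD$. Using also $|V\Psi|\les\la z\ra^{-1-\beta}$, we find
\[
Q=O(h^\eta),\qquad Q\Psi=O(h\ell).
\]
Thus $Z_Q=(Z^{-1}+Q)^{-1}$ exists and equals $1+O(1)$. Since $A_0+Q=Z_Q^{-1}-\Xi\Lambda'$, the inversion formula for a finite rank perturbation reads
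\begin{equation}\label{woodbury}
(A_0+Q)^{-1}=Z_Q+(\Psi-Z_QQ\Psi)\,S^{-1}(\Lambda-\Lambda QZ_Q),
\end{equation}
provided that the matrix $S=\Lambda Q\Psi-\Lambda QZ_QQ\Psi$ is invertible.

\emph{Step 2: the matrix $S$.} Let $\psi,\psi'\in\mN$. We use \eqref{R0small}, the bound $\|\mE(w)\|\les h(h|w|)^\eta$, the bound on $B$, and the integrability of $\la z\ra^\eta V\psi$. They give
\begin{equation}\label{double}
\la V_h\psi,(\mR_h-\mG)V_h\psi'\ra=\lambda g\,\la J\psi,J\psi'\ra+\lambda\la V\psi,G_0V\psi'\ra+O(h^{1+\eta}).
\end{equation}
The term $\mG W_h$ contributes $O(h^\beta)$ to $S$, and $\Lambda QZ_QQ\Psi=O(h^{1+\eta})$. In block form, using \eqref{orth},
\[
S_{rr}=\lambda gI+O(h),\qquad S_{ee}=\lambda I+O(h^{1+\eta}),\qquad S_{re}=O(h^{1+\eta}).
\]

We need a better bound for $S_{er}$. Consider the component of $\Lambda_eQ$ that corresponds to $\psi\in\mN_e$. On $\DD$ its density is the integral in Lemma~\ref{lem:eig}\,ii) multiplied by $V(z)$. Outside $\DD$ its density is $\psi^*V$. Hence $\Lambda_eQ=O(h)$. By \eqref{orth}, the main term in Lemma~\ref{lem:eig}\,ii) contributes only $O(h^{1+\beta})$ to $\Lambda_eQ\Psi_r$. So does the region outside $\DD$. The error term contributes $O(h^2\ell)$. Therefore $S_{er}=O(h^2\ell)$.

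Since $1/\lambda=O(1/h)$ and $1/g=O(1/\ell)$, block elimination shows that $S$ is invertible, with
\[
S^{-1}=\begin{pmatrix}(\lambda g)^{-1}I+O(h^{-1}\ell^{-2})&O(h^{\eta-1})\\ O(1)&O(h^{-1})\end{pmatrix}.
\]

\emph{Step 3: free solutions.} Apply \eqref{woodbury} to $\one_\DD f$. By Lemma~\ref{lem:eig}\,i), the vector $(\Lambda-\Lambda QZ_Q)\one_\DD f$ is given by functionals of $f$. Its $r$ part is $\Lambda_r\one_\DD+O(h^\eta)$ and its $e$ part is $O(h)$. After multiplication by $S^{-1}$, the $r$ part is a functional $c$ of the stated form and the $e$ part is $O(1)$. In particular $c=O(1/(h\ell))$, so $Z_QQ\Psi_r\,c=O(1)$. This proves the proposition for $x\in\DD$.

For $x\notin\DD$ we use $\Omega f=f-\mR_hV_h\Omega f$ together with the formula on $\DD$. By Lemma~\ref{lem:kern}, the term $\mR_hV_h\Omega f$ at $x$ is a functional whose size in the norm $\|\cdot\|_{\la hx\ra}$ is at most a constant times
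\[
\int_\DD\big(h+|x-z|^{-1}\big)\la z\ra^{-\beta}\Big(1+\frac1{h\ell\la z\ra}\Big)dz\les1 .
\]
Also $\Psi_r(x)\,c=O(1)$ for such $x$, because $|\Psi_r(x)|\les h$. Both terms can be included in $K$.
\end{proof}

\section{Small energy dispersive estimates}\label{sec:disp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $\one_\DD\mR_hV_h$ is compact on $L^2(\DD)$ and has a weakly singular kernel. So the null space of $1+\mR_hV_h$ in $L^2(\DD)$ consists of bounded functions, and it is trivial by Proposition~\ref{prop:Omega}. Hence the resolvent of $H$ has continuous boundary values $\Omega\mR_h$ on $I_h$. The spectrum of $H$ is therefore purely absolutely continuous in a punctured neighborhood of zero.

The spectral density on $I_h$ is
\[
E=\frac1{2\pi i}\big(\Omega\mR_h-\mR_h^*\Omega^*\big)=\Omega E_h\Omega^* .
\]
Apply Proposition~\ref{prop:Omega} in each variable. We obtain
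\[
E(x,y)=E^0(x,y)+b(x)\Psi_r(y)^*+\Psi_r(x)b(y)^*+\Psi_r(x)\,C\,\Psi_r(y)^* ,
\]
where $E^0=(1+K)E_h(1+K)^*$, $b=(1+K)E_hc^*$ and $C=cE_hc^*$. Only $E^0$ is present when $d_0=0$. Lemma~\ref{lem:kern} and the product inequality give
\[
[E^0(x,y)]_{\la hx\ra\la hy\ra}\les h,\qquad\|b(x)\|_{\la hx\ra}\les1 .
\]
The imaginary part of \eqref{double} gives $\Lambda_r\one_\DD E_h\one_\DD\Lambda_r^*=\frac{|\lambda|}{4\pi}I+O(h^{1+\eta})$. Consequently
\begin{equation}\label{C}
C=\frac{|\lambda|}{4\pi\lambda^2|g|^2}I+O(h^{-1}\ell^{-3})=\frac{\pi}{|\lambda|\log^2|\lambda|}I+O(h^{-1}\ell^{-3}).
\end{equation}

Write $\chi=\sum_h\varphi_h$ away from zero, with $\varphi_h$ supported in $I_h$ and smooth on the scale $h$. By Stone's formula, the kernel of $e^{-itH}P_{ac}\chi(H)$ is $\sum_h\int e^{-it\lambda}\varphi_hE\,d\lambda$. By the definition of the norms,
\[
\Big|\int e^{-it\lambda}\varphi_h(\lambda)f(\lambda)\,d\lambda\Big|\les h\,\Theta_\rho(ht)\,[f]_\rho .
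\]
Put $\rho=\la x\ra\la y\ra$ and $\rho_h=\la hx\ra\la hy\ra$, so that $\rho_h\les1+h\rho$. We have $\Theta_{\rho_h}\les1$, which suffices for $|t|\le1$. For $|t|\ge1$ and $0\le\gamma\le\beta-\frac12$,
\[
\Theta_{\rho_h}(ht)\les
\begin{cases}
(h|t|)^{-\frac12}(\rho/|t|)^\gamma,&h\ge1/\rho,\\[2pt]
\la ht\ra^{-\frac72}+h^{\frac{\beta-1}2}\la ht\ra^{-\beta},&h\le1/\rho .
\end{cases}
\]
Summing over dyadic $h$, and using $1<\beta\le2$, we get
\begin{align}
\sum_hh^2\,\Theta_{\rho_h}(ht)&\les\rho^\gamma|t|^{-\frac12-\gamma}+|t|^{-2}+|t|^{-\beta},\label{sum2}\\
\sum_hh\,\Theta_{\rho_h}(ht)&\les\rho^\gamma|t|^{-\frac12-\gamma}+|t|^{-1}.\label{sum1}
\end{align}
By \eqref{sum2}, the contribution of $E^0$ is at most a constant times $\rho^\gamma\la t\ra^{-1/2-\gamma}$. This proves i).

If $d_0\ge1$, put $b_t=\sum_h\int e^{-it\lambda}\varphi_hb\,d\lambda$ and $C_t=\sum_h\int e^{-it\lambda}\varphi_hC\,d\lambda$. Define
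\[
F_t(x,y)=\Psi_r(x)C_t\Psi_r(y)^*+b_t(x)\Psi_r(y)^*+\Psi_r(x)b_{-t}(y)^* .
\]
This operator has rank at most $2d_0$, and ii) holds for it. By \eqref{sum1}, the terms containing $b_{\pm t}$ are themselves bounded by a constant times $\rho^\gamma\la t\ra^{-1/2-\gamma}$ when $\gamma\le\frac12$. They may be dropped in that range, which leaves an operator of rank at most $d_0$.

It remains to evaluate $C_t$. It is bounded, by \eqref{C}. Let $|t|$ be large. The error in \eqref{C} contributes at most a constant times $\sum_h\ell^{-3}\la ht\ra^{-1}\les(\log|t|)^{-2}$. For the main term,
\[
\int e^{-it\lambda}\frac{\pi\chi(\lambda)}{|\lambda|\log^2|\lambda|}\,d\lambda=\frac{2\pi}{\log|t|}+O\big((\log|t|)^{-2}\big).
\]
To see this, replace $e^{-it\lambda}$ by $1$ on $|\lambda|\le1/|t|$, and integrate by parts once on the rest. This proves iii).
\end{proof}

\section{Counterexamples}\label{sec:counter}

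We now prove Theorem~\ref{thm:sharp}. For $V=0$ the kernel at $x=y=0$ is
\[
\frac1{4\pi}\int e^{-it\lambda}|\lambda|\chi(\lambda)\,d\lambda\sim-\frac1{2\pi t^2}.
\]
This gives ii) for $\mu>2$, so we may assume $1<\beta<2$.

Let $\mathcal X$ be the Fr\'echet space of smooth Hermitian $V$ such that $\la x\ra^\beta\nabla^kV$ is bounded for every $k$. For part i) we restrict to scalar $V$. Put $\|V\|_\beta=\sup\la x\ra^\beta|V|$.

\begin{lemma}\label{lem:crude}
If $\|V\|_\beta$ is small, then zero is regular, and for $0<\lambda\le1$ the spectral density of $H$ is
\[
\sum_{n\ge0}E^{(n)},\qquad E^{(n)}=\frac{(-1)^n}{2\pi i}\big(\mR_0(V\mR_0)^n-\mR_0^*(V\mR_0^*)^n\big).
\]
The kernels are continuous, and $|E^{(n)}(x,y)|\le C(C\|V\|_\beta)^n$ uniformly in $\lambda,x,y$.
\end{lemma}

\begin{proof}
Zero is regular because $\mG V$ has small norm on $L^\infty$. Let $v=\la x\ra^{-\beta/2}$. We claim that $v\mR_0v$ is bounded on $L^2$, uniformly for $0<\lambda\le1$. For the part of the kernel with $|x|,|y|\ge1/\lambda$, this follows from Agmon's bound by scaling. Elsewhere we use
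\[
|\mR_0(x,y)|\les|x-y|^{-1}+\lambda^{\frac12}|x-y|^{-\frac12}.
\]
The first term is handled by the Stein--Weiss inequality \cite{SW}, which states that $|x|^{-1/2}|x-y|^{-1}|y|^{-1/2}$ is bounded on $L^2(\R^2)$. The second has squared Hilbert--Schmidt norm at most $C\lambda\int_{|x|\le1/\lambda}\la x\ra^{-1}dx\les1$.

Split $\mR_0(\cdot,y)$ into its part on $|z-y|\le1$ and the rest. The product of $v$ and the second part is bounded in $L^2$, uniformly in $y$. Applying $\mR_0V$ to the first part gives a function bounded by $C\|V\|_\beta\Lg(z-y)\la z-y\ra^{-1/2}$, which has the same property. The Cauchy--Schwarz inequality now gives the bound for $n\ge2$. The one exception is the term with $n=2$ and two local end factors, which converges absolutely.

For $n\le1$, each term can be written with a factor $\mR_0-\mR_0^*$, whose kernel is $O(\la x-y\ra^{-1/2})$. The end factors depend continuously on $x$ and $y$ in the norms just used, which gives continuity.
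\end{proof}

Fix a nonzero $\theta\in C_c^\infty(1,2)$ with $\theta\ge0$. For large integers $N$ let $\lambda_N=1/\log N$. Given $t_N,w_N,y_N$ and a unit vector $e\in\C^2$, put
\[
\mL_{N,n}(V)=\int e^{-it_N\lambda}\,\theta\Big(\frac{\lambda-\lambda_N}{w_N}\Big)\,e^*E^{(n)}(\lambda)(0,y_N)\,e\;d\lambda .
\]
This is a continuous homogeneous polynomial of degree $n$ on $\mathcal X$.

\begin{lemma}\label{lem:large}
Let $k=4$ and $\mu_0=\frac12-\frac{17-16\beta}9$ in case i). Let $k=1$ and $\mu_0=\beta$ in case ii). One can choose the parameters, with $t_N\to\infty$ and $t_N^{-1/2}\le w_N\le\lambda_N$, so that the following holds. The symmetric $k$-linear form of $\mL_{N,k}$ has modulus $\gtrsim\lambda_N^4t_N^{-\mu_0}$ at some $k$-tuple taken from a fixed bounded subset of $\mathcal X$. In case ii), $y_N=0$.
\end{lemma}

\begin{proof}
\emph{Case i).} Take $t_N=N^9$, $y_N=(-N^9,0)$, $w_N=\lambda_N/N$, and $e$ with $\alpha_1e=e$. Write $z=(-p,q)$. For $1\le j\le4$ put $R_j=N^{9-2j}$ and
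\[
W_j(z)=R_j^{-\beta}\,e^{-i\lambda_N(|z|-p)}\,\theta(p/R_j)\,\theta\big(q/\sqrt{NR_j}\big).
\]
The real and imaginary parts of the $W_j$ stay bounded in $\mathcal X$. By multilinearity it suffices to evaluate the complexified form at $(W_1,\dots,W_4)$. This is a sum over the orders in which a path from $y_N$ to $0$ visits the four supports.

Consider the order $1,2,3,4$, with $z_j\in\operatorname{supp}W_j$. We have $0\le|z_j|-p_j\le2N$. For $j\le3$,
\[
|z_j-z_{j+1}|^2-(|z_j|-p_{j+1})^2=2p_{j+1}(|z_j|-p_j)-2q_jq_{j+1}+q_{j+1}^2=O(R_j).
\]
So $|z_j-z_{j+1}|=|z_j|-p_{j+1}+O(1)$. Likewise $|y_N-z_1|=N^9-p_1+O(1)$. The length of the path is therefore
\[
t_N+\sum_{j=1}^4(|z_j|-p_j)+O(1).
\]
In the term containing $\mR_0$, insert \eqref{R0large}. Up to a constant, the total phase is
\[
(\lambda-\lambda_N)\sum_j(|z_j|-p_j)+O(\lambda_N)=o(1).
\]
The first four segments have direction $(1,0)+o(1)$, and the last has direction $\omega=-z_4/|z_4|$. So the matrix factor is $e^*P(\omega)e+o(1)$, where $e^*P(\omega)e\ge\frac12$. There is no cancellation, and the term has modulus comparable to
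\[
w_N\lambda_N^{\frac52}N^{-\frac92}\prod_{j=1}^4R_j^{-\beta}R_j^{-\frac12}R_j\sqrt{NR_j}
=\lambda_N^{\frac72}N^{-\frac92+17-16\beta}=\lambda_N^{\frac72}t_N^{-\mu_0}.
\]

In any other order the first coordinate moves backward by at least $cN^3$. The path is then longer than $t_N$ by at least $cN^3$. Since $w_NN^3\ge N$, integration by parts in $\lambda$ and \eqref{R0sym} show that these terms are $O(N^{-\infty})$. In the terms containing $\mR_0^*$, the $\lambda$-derivative of the phase has modulus at least $t_N$, so they are negligible too.

\emph{Case ii).} Take $t_N=2N$, $y_N=0$, $w_N=\lambda_N$, $e=(1,0)$, and
\[
W=N^{-\beta}\theta(|z|-N)\,\alpha_3 .
\]
We have $e^*P(-\omega)\alpha_3P(\omega)e=\frac12$. The phase in the term containing $\mR_0$ is $2\lambda(|z|-N)=o(1)$. By \eqref{R0large} this term has modulus comparable to $\lambda_N^2N^{-\beta}$. The term containing $\mR_0^*$ is negligible as before.
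\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $\mu'$ with $\mu_0<\mu'<\mu$. Suppose that the sequence $t_N^{\mu'}\mL_{N,k}(V)$ were bounded for every $V\in\mathcal X$. By Baire's theorem it would be uniformly bounded on a neighborhood of some $V_0$. The symmetric form at $(W_1,\dots,W_k)$ equals
\[
\frac1{2^kk!}\sum_{\epsilon_j=\pm1}\epsilon_1\cdots\epsilon_k\,\mL_{N,k}\Big(V_0+\sum_j\epsilon_jW_j\Big).
\]
So it would be $O(t_N^{-\mu'})$ on bounded sets, contradicting Lemma~\ref{lem:large}. We may therefore fix $V$ for which $t_N^{\mu'}\mL_{N,k}(V)$ is unbounded. After multiplying $V$ by a small constant, Lemma~\ref{lem:crude} applies to $sV$ for $|s|\le1$, and $|\mL_{N,n}(V)|\le C$ for all $N$ and $n$.

Put $f_N(s)=\sum_ns^n\mL_{N,n}(V)$, and let $s_0>0$ be small. Suppose that for every $s\in[-s_0,s_0]$ the potential $sV$ satisfies the $O(t^{-\mu})$ bound in question, with some cut-off $\chi$. For large $N$ we have $\chi=1$ on the support of $\theta((\lambda-\lambda_N)/w_N)$. Inserting this factor amounts to convolving in time with a function of bounded $L^1$ norm that decays rapidly on the scale $1/w_N\le t_N^{1/2}$. Hence $f_N(s)=O(t_N^{-\mu})$ for each $s$. On a subset of $[-s_0,s_0]$ of at least half its measure, the implied constant is uniform.

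Let $p_N$ be the Taylor polynomial of $f_N$ of degree $M=\lceil\mu\log t_N/\log(1/s_0)\rceil$. Then $|f_N-p_N|\les t_N^{-\mu}$ on $[-s_0,s_0]$. We use two classical inequalities for a real polynomial $p$ of degree $M$ on this interval \cite[Chapter 5]{BE}. Remez's inequality bounds $\sup|p|$ by $8^M$ times its supremum on any subset of half measure. Markov's inequality gives $\sup|p'|\le s_0^{-1}M^2\sup|p|$. Applying them to the real and imaginary parts of $p_N$, we find
\[
|\mL_{N,k}(V)|\les M^{2k}\,8^M\,t_N^{-\mu}.
\]
If $s_0$ is small enough, the right side is $O(t_N^{-\mu'})$, which is a contradiction. So some $sV$ violates the bound for every $\chi$.
\end{proof}

\section{Threshold characterization}\label{sec:TC}

The next lemma extends the classification in \cite[Section 7]{EGG} to all short range potentials.

\begin{lemma}\label{lem:TC}
Let $\beta>1$.
\begin{enumerate}[i)]
\item The operator $\mG V$ is compact on $L^\infty$, and $\mN=\ker(1+\mG V)$.
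\item Each $\psi\in\mN$ is $O(\la x\ra^{-1})$. The functional $\la V\psi,\cdot\,\ra$ vanishes on the range of $1+\mG V$, and it is nonzero if $\psi\ne0$.
\item $\mN_e$ is the zero eigenspace of $H$ and is the kernel of $J:\mN\to\C^2$. In particular $d_0\le2$.
\item If $\psi\in\mN_e$, then $|\psi|\les\la x\ra^{-2}$, $|G_0V\psi|\les\la x\ra^{-1}$ and $\la V\psi,G_0V\psi\ra=\|\psi\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|F|\les\la z\ra^{-b}$. Splitting the integral at $|z|=|x|/2$ gives, for $|x|\ge1$,
\begin{equation}\label{GF}
\begin{aligned}
\mG F(x)&=O(|x|^{1-b}),&&1<b<2,\\
\mG F(x)&=\mG(x)\textstyle\int F+O\big(|x|^{1-\min(b,3)}\big),&&b>2,\ b\ne3 .
\end{aligned}
\end{equation}
So the image of the unit ball of $L^\infty$ under $\mG V$ vanishes uniformly at infinity. It is also equicontinuous, which gives compactness. If $\psi\in\mN$, then $\psi+\mG V\psi$ is annihilated by $D_0$ and vanishes at infinity. By Liouville's theorem it is zero. The converse is immediate, and i) follows.

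Iterate \eqref{GF} in the equation $\psi=-\mG V\psi$. Each step gains a power $\beta-1$, or slightly less if a borderline exponent must be avoided. We arrive at
\[
\psi(x)=-\mG(x)J\psi+o(|x|^{-1}).
\]
Thus $V\psi\in L^1$. The rest of ii) follows from the symmetry of $\mG$ and from $\psi=-\mG V\psi$.

If $J\psi\ne0$, then $|\psi|\approx|x|^{-1}$ at infinity and $\psi\notin L^2$. If $J\psi=0$, the iteration continues until $|\psi|\les\la x\ra^{-2}$. Conversely, a zero eigenfunction lies in $H^1\subset L^4$, hence in $W^{1,4}$, hence in $\mN$. This proves iii).

Finally, for $\psi\in\mN_e$ the function $F=V\psi$ has mean zero and is $O(\la z\ra^{-2-\beta})$. The same splitting gives $|G_0F|\les\la x\ra^{-1}$. By Plancherel's theorem, $\la F,G_0F\ra$ and $\|\mG F\|_2^2$ both equal $(2\pi)^{-2}\int|\xi|^{-2}|\widehat F|^2d\xi$.
\end{proof}

\section{Integral estimates}\label{sec:int}

\begin{lemma}
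Let $t,a,b,R\ge1$ and $\tau=t-|x-y|\ge0$. Let
\[
A=\{(s,z):\ |z|\le2R,\ \ 0\le s-|z-y|\le a,\ \ 0\le t-s-|z-x|\le b\}.
\]
Then
\begin{align}
\int_A\frac{ds\,dz}{\sqrt{s(t-s)}}&\les\frac{R\,ab}{\sqrt{t(1+\tau)}},\label{I1}\\
\int_A\frac{ds\,dz}{s}&\les\frac{(R+|x|)\,ab}{\sqrt{t(1+\tau)}}\Big(\frac R{R+|y|}\Big)^{\frac12}.\label{I2}
\end{align}
\end{lemma}

\begin{proof}
Put $r_x=|z-x|$, $r_y=|z-y|$, $D=|x-y|$ and $u=r_x+r_y$. In suitable Cartesian coordinates the level sets of $u$ are the ellipses $\frac12\big(u\cos\vartheta,\sqrt{u^2-D^2}\sin\vartheta\big)$. Their arc length element is $dl=\sqrt{r_xr_y}\,d\vartheta$. By convexity, each has length $O(R)$ inside $|z|\le2R$.

With $\sigma_+=s-r_y$ and $\sigma_-=t-s-r_x$ we have $u=t-\sigma_+-\sigma_-$, and
\[
ds\,dz=\frac{r_xr_y}{\sqrt{u^2-D^2}}\,d\vartheta\,d\sigma_+d\sigma_-
\le\frac{r_xr_y}{\sqrt u\,\sqrt{\tau-\sigma_+-\sigma_-}}\,d\vartheta\,d\sigma_+d\sigma_- .
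\]
Moreover,
\begin{equation}\label{ab}
\int_0^a\!\!\int_0^b(\tau-\sigma_+-\sigma_-)_+^{-\frac12}\,d\sigma_-d\sigma_+\les\frac{ab}{\sqrt{1+\tau}}.
\end{equation}
This is clear if $a+b\le\tau/2$. Otherwise integrate first in the variable with the longer range.

The ratios $r_y/s$ and $r_x/(t-s)$ are at most one, and the smaller of them is at most $u/t$. So
\[
\frac{r_xr_y\,d\vartheta}{\sqrt{u\,s(t-s)}}\le\frac{dl}{\sqrt t},
\]
and \eqref{I1} follows from \eqref{ab}.

For \eqref{I2}, suppose first that $a+b\ge t/2$. Since $s\ge r_y$, the integral is at most
\[
\min(a,b)\int_{|z|\le2R}\frac{dz}{r_y}\les\frac{ab}t\,\frac{R^2}{R+|y|},
\]
which suffices. Otherwise $u\ge t/2$ on $A$. By \eqref{ab} it then remains to bound $\int r_x\,d\vartheta$ over the part of an ellipse inside $|z|\le2R$. This is always $O(R+|x|)$, which is enough when $|y|<8R$. If $|y|\ge8R$, then $r_y\ge|y|/2$, and
\[
\int r_x\,d\vartheta=\int\sqrt{r_x/r_y}\;dl\les R\Big(\frac{R+|x|}{|y|}\Big)^{\frac12}\le(R+|x|)\Big(\frac R{|y|}\Big)^{\frac12}.\qedhere
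\]
\end{proof}

\end{document}
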